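\documentclass[a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\declaretheoremstyle[spaceabove=5pt,spacebelow=5pt,headfont=\itshape,
  notefont=\normalfont,bodyfont=\normalfont,qed=$\spadesuit$]{rem}
\declaretheorem[style=rem,name=Remark,sibling=definition]{remark}

\newcommand{\ham}{\mathrm{ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\oloc}{\Omega_{\mathrm{loc}}}
\newcommand{\Xloc}{\mathfrak{X}_{\mathrm{loc}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\LQ}{\mathcal{L}_Q}
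\newcommand{\Fh}{\mathcal{F}_{\ham}}
\newcommand{\Ch}{C_{\ham}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bom}{\omega^\bullet}

\title{Kuranishi coordinates for Lagrangian field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a $k$-symplectic local form on the sections of a graded affine bundle, and let $Q$ be a compatible cohomological vector field. Schiavina and Schnitzer proved that the dgL$[k]$a of Hamiltonian local functionals lifts to explicit $L_\infty$ algebras on a resolution, the Hamiltonian cone. We give a short proof that needs no perturbation lemma, no homotopy transfer and no induction on arity. The cone is the direct sum of the functionals and a contractible complex, and one computation shows that each lift is the product structure on this sum, after a quadratic change of coordinates. It follows that the lifts are isomorphic to one another. The quasi-inverses are obtained in closed form, and the one for the standard bracket is quadratic.
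\end{abstract}
\maketitle

\section{Introduction}

A local functional is a Lagrangian density taken up to divergences and field-independent terms. In the Batalin--Vilkovisky formalism, a symplectic form $\omega$ and a cohomological vector field $Q$ make the Hamiltonian local functionals into a shifted dg Lie algebra $\Fh$. On the densities themselves the Jacobi identity may fail by a divergence. Over a contractible base, Barnich, Fulp, Lada and Stasheff \cite{BFLS} organised this failure into an $L_\infty$ algebra.

Schiavina and Schnitzer \cite{SS} treated an arbitrary base and an arbitrary $Q$. They resolve $\Fh$ by the Hamiltonian cone $(\Ch,D)$, which comes with a projection $\bbP$ onto $\Fh$, a homotopy $H$, and three natural brackets labelled $S$, $A$ and $B$. Their main result \cite[Theorem 4.2.6]{SS} says that, with differential $D-\LQ$, the bracket $S$ is completed to an $L_\infty$ algebra by one explicit ternary bracket, that $B$ needs no completion, and that $\bbP$ is a strict quasi-isomorphism in both cases. Their proof applies the homological perturbation lemma twice, invokes a recursive form of homotopy transfer, and then shows that the recursion stops. Quasi-inverses require a further induction.

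In this note we replace these steps with a change of coordinates. The space $\Ch=\Fh\oplus\ker\bbP$ already carries a dg Lie structure, namely the product of $\Fh$ with the contractible complex $\ker\bbP$. We pull it back along the quadratic map
\[
\Psi(x)=x+H\bigl(-\LQ x+\tfrac12\{x,x\}\bigr).
\]
A pullback satisfies all the $L_\infty$ relations automatically, so it only remains to compute it, and this takes three lines. We obtain:
\begin{enumerate}
\item The theorem of \cite{SS}, with the same hypotheses and the same ternary bracket, from one formula that covers $S$, $A$ and $B$ (Theorem \ref{thm:main}). The three algebras turn out to be isomorphic.
\item Quasi-inverses of $\bbP$ in closed form (Corollary \ref{cor:inverse}). For the bracket $S$ there are only two Taylor coefficients.
\item The comparison with the twists of the $Q$-independent algebras, which becomes a translation of the origin (Corollary \ref{cor:twist}).
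\end{enumerate}
No result of \cite{SS} is assumed. We use Cartan calculus and the classical homotopy operators of the variational bicomplex, which are needed to state the theorem.

Several of the ideas have earlier sources. The cone, the operators $H$ and $\bbP$, and the brackets are taken from \cite{SS}, where the bracket $B$ is attributed to Bonechi among others, and an independent statement of its dg Lie property to Khavkine. The relation between Hamiltonian forms and vector fields, and the descent of $\omega$, are standard; see \cite{Sharapov}. For $Q=0$, Markl observed that a bracket vanishing on divergences needs no operations beyond the ternary one. This is proved in \cite[Theorem 1.2]{Barnich} by checking the relations arity by arity; see also \cite{BFLS,AlAshhab}. The map $\Psi$ is a version of Kuranishi's map \cite{Kuranishi}, whose relation to homotopy transfer is studied in \cite{Bandiera,Getzler,Huebschmann}. Treating $L_\infty$ structures as vector fields, and splitting off a contractible factor, are ideas found in \cite[Section 4]{Kontsevich}. The closest precedent for our argument is Rogers' use of a chain homotopy to split an acyclic fibration of $L_\infty$ algebras as a product \cite[Lemma 6.8]{Rogers}. These splitting results start from a given $L_\infty$ structure. Our contribution is to write the splitting map first, from the binary bracket alone, and to let it produce the structure.

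Section \ref{sec:prelim} fixes conventions, Section \ref{sec:cone} establishes the resolution, and Section \ref{sec:linfty} contains the brackets and the proof of the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions on local forms}
Let $E\to M$ be a graded affine bundle over an $n$-dimensional manifold, with a reference section. We write $\oloc^{s,q}$ for the local forms of vertical degree $s$ and horizontal degree $q$, and $d_V,d_H$ for the two anticommuting differentials. Signs follow the total degree, which is $s+q$ plus the ghost degree, and all commutators are graded. Let $p^*\colon\Omega^\bullet(M)\to\oloc^{0,\bullet}$ be the inclusion of the field-independent forms. Let $0^*$ be the pullback along the jet of the reference section; it vanishes for $s>0$. Both maps intertwine $d$ and $d_H$, and we have $0^*p^*=\id$ and $d_Vp^*=0$.

Local (evolutionary) vector fields form a graded Lie algebra $\Xloc$. The contraction $\iota_X$ has degree $|X|-1$. The Lie derivative $\Lie_X\doteq[\iota_X,d_V]$ graded commutes with $d_V$ and $d_H$, and
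\begin{equation}\label{e:cartan}
[\iota_X,d_H]=[\iota_X,\iota_Y]=0,\qquad [\Lie_X,\iota_Y]=\iota_{[X,Y]},\qquad [\Lie_X,\Lie_Y]=\Lie_{[X,Y]}.
\end{equation}

\begin{theorem}[Anderson, Takens {\cite{Anderson,Takens}}]\label{thm:anderson}
There are linear operators
\[
\Pi\colon\oloc^{s,q}\to\oloc^{s,q},\qquad h^\nabla\colon\oloc^{s,q}\to\oloc^{s,q-1},\qquad h_V\colon\oloc^{s,q}\to\oloc^{s-1,q}
\]
of ghost degree zero, the first two defined for $s\geq1$, such that $\Pi$ vanishes for $q<n$ and
\[
\Pi d_H=0,\qquad [d_H,h^\nabla]=\id-\Pi,\qquad [d_V,h_V]=\id-p^*0^*,\qquad [d_H,h_V]=0.
\]
\end{theorem}

Here $\Pi$ is the interior Euler operator, $h^\nabla$ is the horizontal homotopy of a symmetric connection (see also \cite{Saunders}), and $h_V$ comes from rescaling the fibres. As in \cite{SS}, they are used for graded bundles with the Koszul sign rule, and all statements are relative to a choice of them. Any operators with the listed properties will do.

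We write $\beta\equiv\gamma$ if the component of $\beta-\gamma$ of horizontal degree $n$ is $d_H$-exact. This relation is preserved by $d_V$, $h_V$, $\iota_X$ and $\Lie_X$. By Theorem \ref{thm:anderson}, for $s\geq1$ it is equivalent to $\Pi\beta=\Pi\gamma$.

\subsection{Conventions on \texorpdfstring{$L_\infty$}{L-infinity} algebras}
An $L_\infty[k]$ structure on a graded space $\mathfrak L$ consists of graded symmetric maps $\delta_r\colon V^{\otimes r}\to V$, $r\geq1$, of degree one on $V=\mathfrak L[k+1]$, whose associated coderivation of the symmetric coalgebra squares to zero. It is a dgL$[k]$a if $\delta_r=0$ for $r\geq3$. The Lie bracket on $\mathfrak L[k]$ is then
\begin{equation}\label{e:decalage}
[a,b]=(-1)^{|a|}\delta_2(a,b),
\end{equation}
where $|a|$ is the degree in $V$. We always work in $V$.

A \emph{point} of $V$ is an element $x$ of degree zero in $R\otimes V$, where $R$ is any graded commutative algebra. Multilinear maps extend to $R\otimes V$ by the Koszul rule. We record a family $(f_r)_{r\geq1}$ of graded symmetric maps as a formal series $f$, with derivative $f'$:
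\[
f(x)=\sum_{r\geq1}\frac1{r!}f_r(x,\dots,x),\qquad f'_x(v)=\sum_{r\geq1}\frac1{(r-1)!}f_r(v,x,\dots,x).
\]
One recovers $f_r(v_1,\dots,v_r)$ from the coefficient of $t_1\cdots t_r$ in $f(\sum t_jv_j)$, where the $t_j$ are free generators of degree $-|v_j|$. The equations for an $L_\infty$ structure $\delta$, and for a morphism $\Phi\colon(V,\delta)\to(W,\varepsilon)$, then read
\[
\delta'_x(\delta(x))=0,\qquad \Phi'_x(\delta(x))=\varepsilon(\Phi(x)).
\]
A morphism is \emph{strict} if it is linear.

A series $\Phi$ of degree zero with $\Phi_1$ invertible defines an isomorphism of symmetric coalgebras, and conjugation by it preserves square-zero coderivations. So for every $L_\infty$ structure $\varepsilon$ on $W$ the \emph{pullback}
\begin{equation}\label{e:pullback}
\delta(x)\doteq(\Phi'_x)^{-1}\varepsilon(\Phi(x))
\end{equation}
is an $L_\infty$ structure on $V$, for which $\Phi$ is an isomorphism. This is the only fact about $L_\infty$ algebras used in the proof of Theorem \ref{thm:main}.

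\section{A homotopy for local functionals}\label{sec:cone}

\subsection{The horizontal cone}
\begin{definition}
The \emph{horizontal cone} is $C\doteq\Omega^\bullet(M)[1]\oplus\oloc^{0,\bullet}$, with the operators
\begin{align*}
D(\alpha,F)&\doteq(-d\alpha,\ d_HF+p^*\alpha), & \bbP(\alpha,F)&\doteq(0,\ h_V\Pi d_VF),\\
H(\alpha,F)&\doteq(0^*F,\ -h_Vh^\nabla d_VF), & \Lie_X(\alpha,F)&\doteq(0,\ \Lie_XF).
\end{align*}
We identify $F$ with $(0,F)$. The space of \emph{local functionals} is $\mathcal F\doteq\bbP C$, and we set $K\doteq\ker\bbP$ and $\EL(\alpha,F)\doteq\Pi d_VF$.
\end{definition}

We have $D^2=0$ and, since $\Lie_Xp^*=0$, also $[D,\Lie_X]=0$.

\begin{lemma}\label{lem:cone}
The map $\bbP$ is a projector, $K=\ker\EL$, and
\begin{equation}\label{e:homotopy}
\id=\bbP+DH+HD,\qquad \bbP D=D\bbP=\bbP H=0.
\end{equation}
In particular $D$ and $H$ take values in $K$, and $H$ contracts $(K,D)$.
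\end{lemma}
\begin{proof}
Put $\eta=-h_Vh^\nabla d_V$ on $\oloc^{0,\bullet}$. As $d_H$ anticommutes with $h_V$ and $d_V$,
\[
[d_H,\eta]=h_V[d_H,h^\nabla]d_V=h_V(\id-\Pi)d_V=\id-p^*0^*-h_V\Pi d_V.
\]
Together with $\eta p^*=0$ this gives
\[
(DH+HD)(\alpha,F)=(\alpha,\ [d_H,\eta]F+p^*0^*F)=(\id-\bbP)(\alpha,F).
\]
Next, $\EL\circ D=0$ because $\Pi d_H=0$ and $d_Vp^*=0$. Also $\EL\circ H=0$, because $\eta F$ has horizontal degree less than $n$. Since $\bbP=h_V\circ\EL$, we get $\bbP D=\bbP H=0$. Applying $\bbP$ and $\EL$ to the homotopy formula now yields $\bbP^2=\bbP$ and $\EL=\EL\circ\bbP$, so $\bbP$ and $\EL$ have the same kernel. Finally $D\bbP=0$, since $\mathcal F\subset\oloc^{0,n}$.
\end{proof}

\subsection{Gradings}\label{sec:gradings}
Fix $k\in\mathbb Z$. From now on $|\cdot|$ denotes, on local forms and on $C$, the total degree minus $n+k+1$; the operators are left unchanged. This is the grading in which the $L_\infty[k]$ structures of \cite{SS}, which live on $C[n]$, have symmetric brackets of degree one.

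We also assign \emph{weight} $q$ to $\Omega^{q+1}(M)[1]\oplus\oloc^{0,q}\subset C$. Weights lie between $-1$ and $n$. Lie derivatives preserve the weight, and $H$ lowers it by one.

\section{Strong-homotopy Lie algebras on the Hamiltonian cone}\label{sec:linfty}

\subsection{Hamiltonian forms and their brackets}
Let $\omega\in\oloc^{2,n}$ be \emph{$k$-symplectic}: it has ghost degree $k$, it is $d_V$-closed, and $\iota_X\omega\equiv0$ implies $X=0$. Thus $|\omega|=1$. Let $Q\in\Xloc$ have degree one, with $[Q,Q]=0$ and $\LQ\omega\equiv0$. We write $\partial$ for $d_H-\LQ$ on local forms and for $D-\LQ$ on $C$. In both cases $\partial^2=0$.

We fix any \emph{closed development} of $\omega$, that is, a form $\bom=\sum_{j=0}^n\omega^j$ of degree one with
\[
\omega^j\in\oloc^{2,n-j},\qquad\omega^0=\omega,\qquad d_V\bom=\partial\bom=0.
\]
This is part of the data of the theorem. For completeness we check that the formula of \cite[Theorem 4.1.4]{SS} provides one.

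\begin{lemma}
The recursion $\omega^{j+1}=d_Vh_Vh^\nabla\LQ\omega^j$ defines a closed development.
\end{lemma}
\begin{proof}
Each $\omega^j$ is $d_V$-closed, and $\beta^j=\LQ\omega^j$ satisfies $d_V\beta^j=\Pi\beta^j=0$. Suppose that $d_H\beta^j=0$, as is the case for $j=0$. Then $d_H\omega^{j+1}=d_Vh_Vd_Hh^\nabla\beta^j=d_Vh_V\beta^j=\beta^j$, and hence $d_H\beta^{j+1}=-\LQ^2\omega^j=0$. So $d_H\omega^{j+1}=\LQ\omega^j$ for all $j$.
\end{proof}

\begin{definition}
The \emph{Hamiltonian cone} $\Ch$ consists of those $a=(\alpha,F)\in C$ for which there is an $X_a\in\Xloc$, necessarily unique and of degree $|a|+1$, with
\[
\iota_{X_a}\omega\equiv d_VF.
\]
The \emph{Hamiltonian functionals} are $\Fh\doteq\bbP\Ch$. For $a,b\in\Ch$ we define three graded symmetric brackets of degree one:
\begin{align*}
\{a,b\}^S&\doteq\iota_{X_a}\iota_{X_b}\bom,\\
\{a,b\}^A&\doteq\tfrac12\bigl(\Lie_{X_a}b+(-1)^{|a||b|}\Lie_{X_b}a\bigr),\\
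\{a,b\}^B&\doteq2\{a,b\}^A-\{a,b\}^S.
\end{align*}
\end{definition}

By Lemma \ref{lem:cone}, $K$ is exactly the set of $a\in\Ch$ with $X_a=0$. Hence
\begin{equation}\label{e:split}
\Ch=\Fh\oplus K,
\end{equation}
the maps $D,H,\bbP$ preserve $\Ch$, and $\bbP a=\bbP b$ if and only if $X_a=X_b$.

\begin{remark}[Signs]
In \cite{SS} the brackets are presented as skew-symmetric operations, with the d\'ecalage signs left implicit. To pass to the skew-symmetric form, apply \eqref{e:decalage} and use $(-1)^{|a|}X_a$ as Hamiltonian vector field. The signs in $D$ are those of the mapping cone in \cite[Section 2.2]{SS}. With coefficients $\rho\in R$ one has $X_{\rho a}=(-1)^{|\rho|}\rho X_a$, $\iota_{\rho X}=\rho\iota_X$ and $\Lie_{\rho X}=\rho\Lie_X$, so \eqref{e:cartan} and the formulas for the brackets hold unchanged over $R$. For a point $x$, the field $X_x$ is odd and $\iota_{X_x}$ is even.
\end{remark}

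\begin{proposition}\label{prop:brackets}
Let $\star\in\{S,A,B\}$ and let $x$ be a point of $\Ch$.
\begin{enumerate}
\item $\Ch$ is closed under $\partial$ and $\{\cdot,\cdot\}^\star$, with
\[
X_{\partial a}=[Q,X_a],\qquad X_{\{a,b\}^\star}=(-1)^{|a|+1}[X_a,X_b].
\]
\item The Leibniz rule holds: $\partial\{x,x\}^\star=-2\{\partial x,x\}^\star$.
\item The bracket $B$ satisfies the Jacobi identity: $\{\{x,x\}^B,x\}^B=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $b=(\alpha,F)\in\Ch$ and suppose that $\Lie_Y\omega\equiv0$. By \eqref{e:cartan},
\[
(-1)^{|Y|}d_V\Lie_YF=\Lie_Yd_VF\equiv\Lie_Y\iota_{X_b}\omega\equiv\iota_{[Y,X_b]}\omega,
\]
so $\Lie_Yb$ is Hamiltonian with vector field $(-1)^{|Y|}[Y,X_b]$. As $Db\in K$, the case $Y=Q$ gives the first formula. We may also take $Y=X_a$, since $\Lie_{X_a}\omega=\pm d_V\iota_{X_a}\omega\equiv0$. Now $\{a,b\}^S\equiv\iota_{X_a}d_VF=\Lie_{X_a}b$, and by symmetry $\{a,b\}^S\equiv(-1)^{|a||b|}\Lie_{X_b}a$. Thus all three brackets are congruent to $\Lie_{X_a}b$, which gives the second formula.

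(2) Put $X=X_x$. We have $[\partial,\iota_X]=-\iota_{[Q,X]}$, $[\partial,\Lie_X]=-\Lie_{[Q,X]}$ and $[Q,X]=X_{\partial x}$. Since $\partial\bom=0$,
\[
\partial\,\iota_X^2\bom=-2\iota_{X_{\partial x}}\iota_X\bom,\qquad
\partial\Lie_Xx=-\Lie_{X_{\partial x}}x-\Lie_X\partial x.
\]
These are the cases $S$ and $A$, and $B$ follows by linearity.

(3) The element $\{x,x\}^B=2\Lie_Xx-\iota_X^2\bom$ has vector field $-[X,X]$, so
\[
\{\{x,x\}^B,x\}^B=\bigl(2\Lie_X^2-\Lie_{[X,X]}\bigr)x-\bigl(\Lie_X\iota_X^2-\iota_{[X,X]}\iota_X\bigr)\bom.
\]
The first term is zero by \eqref{e:cartan}. For the second, \eqref{e:cartan} gives
\[
3\bigl(\Lie_X\iota_X^2-\iota_{[X,X]}\iota_X\bigr)=\Lie_X\iota_X^2+\iota_X\Lie_X\iota_X+\iota_X^2\Lie_X=[\iota_X^3,d_V].
\]
This operator annihilates $\bom$, which is $d_V$-closed and of vertical degree two.
\end{proof}

\subsection{Strong-homotopy data from a change of coordinates}
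Set $\lambda^S=0$, $\lambda^A=\frac12$ and $\lambda^B=1$. Since elements of $K$ have zero vector field, for every point $x$ we have
\begin{equation}\label{e:kernel}
\{\kappa,x\}^\star=\lambda^\star\Lie_{X_x}\kappa\qquad(\kappa\in K).
\end{equation}
We drop the label $\star$ when an argument applies to all three brackets. The Jacobiator $\Jac$ of a bracket is the graded symmetric map with $\Jac(x,x,x)=3\{\{x,x\},x\}$.

\begin{definition}
The \emph{Kuranishi map} of the bracket $\{\cdot,\cdot\}$ on $\Ch$ is
\[
\Psi(x)\doteq x+HN(x),\qquad\text{where}\quad N(x)\doteq-\LQ x+\tfrac12\{x,x\}.
\]
\end{definition}

\begin{lemma}\label{lem:jacobian}
The derivative $\Psi'_x$ is invertible at every point $x$, and
\[
G_x\doteq(\Psi'_x)^{-1}H=\sum_{j\geq0}\bigl(H\Lie_{Q-\lambda X_x}\bigr)^jH,
\]
where the terms with $j>n$ vanish.
\end{lemma}
\begin{proof}
We have $\Psi'_x=\id+HN'_x$ with $N'_x(v)=-\LQ v+\{v,x\}$. As $H$ takes values in $K$, equation \eqref{e:kernel} gives $(-HN'_x)^jH=(H\Lie_{Q-\lambda X_x})^jH$. This operator lowers the weight by $j+1$, so it vanishes for $j>n$. Hence $HN'_x$ is nilpotent, and the geometric series inverts $\Psi'_x$.
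\end{proof}

The following statement, up to and including point (2), is \cite[Theorem 4.2.6]{SS}.

\begin{theorem}\label{thm:main}
The formulas
\[
d_\ham\bbP a\doteq-\bbP\LQ a,\qquad\{\bbP a,\bbP b\}_\ham\doteq\bbP\{a,b\}^\star
\]
define a dgL$[k]$a structure on $\Fh$, independent of $\star$. Furthermore:
\begin{enumerate}
\item With the ternary bracket
\[
\{\cdot,\cdot,\cdot\}^S\doteq-\sum_{j\geq0}(H\LQ)^jH\,\Jac^S,
\]
$(\Ch,D-\LQ,\{\cdot,\cdot\}^S,\{\cdot,\cdot,\cdot\}^S)$ is an $L_\infty[k]$ algebra, and $\bbP$ is a strict quasi-isomorphism from it to $\Fh$.
\item $(\Ch,D-\LQ,\{\cdot,\cdot\}^B)$ is a dgL$[k]$a, and $\bbP$ is a quasi-isomorphism of dgL$[k]$ algebras from it to $\Fh$.
\item For each $\star\in\{S,A,B\}$, the polynomial
\begin{equation}\label{e:delta}
\delta^\star(x)=\partial x+\tfrac12\{x,x\}^\star-\tfrac16G^\star_x\,\Jac^\star(x,x,x)
\end{equation}
is an $L_\infty[k]$ structure on $\Ch$ for which $\bbP$ is a strict quasi-isomorphism. The map $\Psi^\star$ is an isomorphism from it to the product of $\Fh$ with the contractible abelian algebra $(K,D)$.
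\end{enumerate}
\end{theorem}

\begin{proof}
The map $\xi(\bbP a)\doteq(-1)^{|a|}X_a$ is well defined and injective on $\Fh$. By Proposition \ref{prop:brackets}(1),
\[
\xi(-\bbP\LQ a)=-[Q,\xi(\bbP a)],\qquad(-1)^{|a|}\xi(\bbP\{a,b\}^\star)=[\xi(\bbP a),\xi(\bbP b)].
\]
So the two operations are well defined and independent of $\star$, and by \eqref{e:decalage} the map $\xi$ identifies $\Fh$ with a dg Lie subalgebra of $(\Xloc,-[Q,\cdot])$.

We next prove (3). Under the splitting \eqref{e:split}, the product of $\Fh$ and $(K,D)$ is the structure
\[
\varepsilon(y)=Dy+d_\ham\bbP y+\tfrac12\{\bbP y,\bbP y\}_\ham
\]
on $\Ch$. We compute its pullback along $\Psi$, which exists by Lemma \ref{lem:jacobian}. Put
\[
u(x)\doteq Dx+N(x)=\partial x+\tfrac12\{x,x\}.
\]
Then
\begin{align*}
\Psi(x)&=\bbP x+DHx+Hu(x),\\
\varepsilon(\Psi(x))&=\bbP u(x)+DHu(x),\\
\Psi'_x(u(x))&=\bbP u(x)+DHu(x)+Hu'_x(u(x)).
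\end{align*}
The first line is the homotopy formula \eqref{e:homotopy}. It shows that $\bbP\Psi(x)=\bbP x$ and $D\Psi(x)=DHu(x)$, which gives the second line by the definition of the operations on $\Fh$. The third line is the derivative of the first. Comparing the last two lines, we find that the pullback \eqref{e:pullback} is
\[
(\Psi'_x)^{-1}\varepsilon(\Psi(x))=u(x)-G_x\,u'_x(u(x)).
\]
By $\partial^2=0$ and Proposition \ref{prop:brackets}(2),
\[
u'_x(u(x))=\partial^2x+\tfrac12\partial\{x,x\}+\{\partial x,x\}+\tfrac12\{\{x,x\},x\}=\tfrac16\Jac(x,x,x).
\]
Thus the pullback is \eqref{e:delta}. It is therefore an $L_\infty[k]$ structure, and $\Psi$ is an isomorphism onto the product. The projection of the product onto $\Fh$ is a quasi-isomorphism because $K$ is contractible. Its composite with $\Psi$ is the linear map $\bbP$, and (3) follows.

For $\star=S$ we have $\lambda=0$, so $G_x=\sum_j(H\LQ)^jH$ does not depend on $x$. The last term of \eqref{e:delta} is then $\frac16\{x,x,x\}^S$, which proves (1). For $\star=B$ the last term vanishes by Proposition \ref{prop:brackets}(3), which proves (2).
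\end{proof}

The quasi-inverses, constructed recursively in \cite[Lemma 4.2.8]{SS}, can be replaced by the restriction of $\Psi^{-1}$ to $\Fh$.

\begin{corollary}\label{cor:inverse}
The inverse of $\Psi$ is the polynomial $\Psi^{-1}(y)=y-G_yN(y)$. Its restriction
\[
\bbI^\star(\ell)=\ell+G^\star_\ell\bigl(\LQ\ell-\tfrac12\{\ell,\ell\}^\star\bigr)
\]
is an $L_\infty[k]$ morphism $\Fh\to(\Ch,\delta^\star)$, with $\bbP\circ\bbI^\star=\id$ and with $\bbI^\star\circ\bbP$ homotopic to $\id$. For the bracket $S$ its Taylor coefficients are
\[
\bbI^S_1=\sum_{j\geq0}(H\LQ)^j,\qquad\bbI^S_2=-\sum_{j\geq0}(H\LQ)^jH\{\cdot,\cdot\}^S,\qquad\bbI^S_r=0\quad(r\geq3).
\]
\end{corollary}
\begin{proof}
Since $\kappa=-G_yN(y)$ is a point of $K$, we have $\{\kappa,\kappa\}=0$ by \eqref{e:kernel}. As $\Psi$ is quadratic,
\[
\Psi(y+\kappa)=\Psi(y)+\Psi'_y(\kappa)=y+HN(y)-HN(y)=y.
\]
So $\bbI$ is the inclusion of $\Fh$ in the product followed by $\Psi^{-1}$. It is therefore a morphism, and $\bbP\circ\bbI=\id$. By \eqref{e:homotopy}, the map $(\ell,\kappa)\mapsto(\ell,t\kappa+dt\,H\kappa)$ is a strict morphism from $\Fh\oplus K$ to $\mathbb R[t,dt]\otimes(\Fh\oplus K)$. It equals $\bbP$ at $t=0$ and $\id$ at $t=1$. Conjugating it by $\Psi$ gives the required homotopy.
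\end{proof}

Finally we recover the comparison in \cite[Proposition 4.2.10]{SS}. A subscript $0$ marks the objects above for the data $Q=0$ and $\bom=\omega$. Since they are polynomial, we may translate their arguments. Recall that an element $m$ of degree zero is Maurer--Cartan for $\delta_0$ if $\delta_0(m)=0$, and that the twisted structure is then $x\mapsto\delta_0(m+x)$.

\begin{corollary}\label{cor:twist}
There is a unique $\ell_Q\in\Fh$ with $X_{\ell_Q}=-Q$. For each $\star$, the element $m=\bbI^\star_0(\ell_Q)$ is Maurer--Cartan for $\delta_0^\star$. The twist of $\delta^\star_0$ by $m$ is isomorphic to each of the algebras of Theorem \ref{thm:main}, and $\bbP$ is a strict quasi-isomorphism from it to $(\Fh,d_\ham,\{\cdot,\cdot\}_\ham)$.
\end{corollary}
\begin{proof}
Since $d_Vh_V\iota_Q\omega=\iota_Q\omega+h_V\LQ\omega\equiv\iota_Q\omega$, the required functional is $\ell_Q=-\bbP h_V\iota_Q\omega$. Comparing vector fields gives $\{\ell_Q,\cdot\}_\ham=d_\ham$ and $\{\ell_Q,\ell_Q\}_\ham=0$, so $\varepsilon_0(\ell_Q+y)=\varepsilon(y)$. The polynomial $\Theta(x)\doteq\Psi_0(m+x)-\ell_Q$ vanishes at $0$ and has inverse $y\mapsto\Psi_0^{-1}(\ell_Q+y)-m$. The morphism equation for $\Psi_0$ at $m+x$ reads
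\[
\Theta'_x\bigl(\delta_0(m+x)\bigr)=\varepsilon(\Theta(x)).
\]
At $x=0$ it gives $\delta_0(m)=0$. For general $x$ it says that $\Theta$ is an isomorphism from the twist to the product $(\Ch,\varepsilon)$, which does not depend on $\star$. Lastly, $\bbP\circ\Theta=\bbP$.
\end{proof}

\begin{remark}
The side conditions $H^2=0$ and $H\bbP=0$ were never used, and $Q$ need not vanish on the reference section. The product $\varepsilon$ does not involve $\bom$ or $h^\nabla$. Two choices of these data, with Kuranishi maps $\Psi$ and $\widetilde\Psi$, therefore give algebras related by the polynomial isomorphism $\widetilde\Psi^{-1}\circ\Psi$.
\end{remark}

\end{document}
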